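\documentclass[11pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newenvironment{proof}{\addvspace{\medskipamount}\par\noindent{\it Proof}.}
{\unskip\nobreak\hfill$\Box$\par\addvspace{\medskipamount}}

\begin{document}
\title{A short proof of existence for scalar BSDEs\\ with weakly $L^{1+}$-integrable terminal values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.} Hu and Tang proved that a scalar BSDE with a continuous generator of linear growth is solvable under a $\Psi_\lambda$-integrability condition on the terminal value. We give a short proof that uses only It\^o calculus and the existence theorem for Lipschitz BSDEs. A supersolution is written in closed form. Adding it to the unknown makes the problem one-sided, so that a single increasing sequence of Lipschitz approximations yields a solution. The proof also lowers the constants in the original estimate and covers the critical value of $\lambda$.

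{\bf AMS Subject Classification}: 60H10

{\bf Key Words} Backward stochastic differential equation, weak integrability, explicit supersolution, monotone approximation.

\section{Introduction}

This note concerns the scalar backward stochastic differential equation (BSDE)
\begin{equation}\label{bsde}
Y_t=\xi+\int_t^T f(s,Y_s,Z_s)\,ds-\int_t^T Z_s\,dW_s,\quad t\in[0,T],
\end{equation}
whose generator $f$ is continuous in $(y,z)$ and obeys
\begin{equation}\label{growth}
|f(t,y,z)|\le \alpha_t+\beta|y|+\gamma|z|
\end{equation}
for a nonnegative function $\alpha\in L^1(0,T)$ and constants $\beta\ge0$, $\gamma>0$.

Terminal values in $L^p$, $p>1$, are covered by the classical theory \cite{PP90,EPQ97,LSM97,BDHPS03}. Hu and Tang \cite{HT} went below these spaces by means of the function
$$\Psi_\lambda(y)=y\exp\sqrt{\tfrac2\lambda\log(1+y)},\quad y\ge0.$$
Their main theorem \cite[Theorem 4.1]{HT} states that if $\mathbb E[\Psi_\lambda(|\xi|)]<\infty$ for some $0<\lambda<1/(\gamma^2T)$, then (\ref{bsde}) has a solution with
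\begin{equation}\label{HTbound}
|Y_t|\le e^{\beta(T-t)}\left(\frac{1}{\sqrt{1-\lambda\gamma^2(T-t)}}+e^{\frac2\lambda}\,\mathbb E[\Psi_\lambda(|\xi|)|{\cal F}_t]\right)+\int_t^Te^{\beta(s-t)}\alpha_s\,ds.
\end{equation}
Our purpose is to give a simpler proof of this theorem.

\begin{remark}
Theorem \ref{main} below is slightly stronger. It replaces the first term in the parentheses of (\ref{HTbound}) by $1$, and $e^{2/\lambda}$ by $e^{3/(2\lambda)}$. It also allows $\lambda=1/(\gamma^2T)$, where existence was first proved by Fan and Hu \cite{FH19}.
\end{remark}

The proofs in \cite{HT,BHT18} obtain an a priori estimate from a change of measure, a Young-type inequality and a Gaussian moment bound. Those in \cite{FH19,FHT23} obtain it from a test function. All of them truncate $\xi$ from both sides, solve the truncated equations by an existence theorem for continuous generators, and take two further limits by monotone stability and the localization of Briand and Hu \cite{BH06}. Bahlali \cite{B19} argues instead by domination: there is a solution between ordered solutions of two dominating equations. That principle is derived from the theory of doubly reflected BSDEs \cite{EH13}, and the dominating equations must still be solved.

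Our proof rests on two observations. First, if $F$ is a primitive of a positive multiple of $e^{x^2/2}$ and $M$ is a martingale, then $F(F^{-1}(M_t)-\gamma\sqrt t\,)$ is a supersolution for the generator $\gamma|z|$. This gives an explicit process $\bar Y$ and replaces the a priori estimate. Second, the equation for $Y+\bar Y$ has a nonnegative terminal value and admits $0$ as a subsolution. It can therefore be approached from below, and only one limit is needed. We use no change of measure, no reflected equation, and no existence or stability theorem for non-Lipschitz generators.

Several ingredients are borrowed. The approximation by inf-convolution and the Cauchy estimate for the martingale parts are those of Lepeltier and San Mart\'{\i}n \cite{LSM97}. Stopping when a dominating process becomes large is the idea of \cite{BH06}, and the domination point of view is that of \cite{B19}. The formula for $\bar Y$ is closest to the test function of \cite{FH19} (see Remark \ref{test}). It is also an analogue, with $e^{x^2/2}$ in place of $e^{-x^2/2}$, of the use of the inverse Gaussian distribution function in heat flow proofs such as \cite{Bor03}.

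We now fix the notation. Throughout, $T>0$, $W$ is a $d$-dimensional Brownian motion, $({\cal F}_t)$ is its augmented filtration, and $\xi$ is ${\cal F}_T$-measurable. Generators are jointly measurable, and predictable in $(t,\omega)$. Relations involving generators or integrands hold $dt\otimes d\mathbb P$-a.e. An {\it It\^o process} is a continuous adapted process $U$ with $dU_t=-b_t\,dt+V_t\,dW_t$, where $b$ and $V$ are predictable, with values in $\mathbb R$ and $\mathbb R^{1\times d}$, and $\int_0^T(|b_t|+|V_t|^2)\,dt<\infty$ a.s.

\begin{definition}
A pair $(Y,Z)$ solves BSDE $(\xi,f)$, that is, equation (\ref{bsde}), if $Y$ is an It\^o process with $dY_t=-f(t,Y_t,Z_t)\,dt+Z_t\,dW_t$ and $Y_T=\xi$.
\end{definition}

We write $U\in{\cal S}^2$ if $\mathbb E[\sup_t|U_t|^2]<\infty$, and $V\in{\cal M}^2$ if $\mathbb E\int_0^T|V_t|^2dt<\infty$. The only result on BSDEs that we quote is the theorem of Pardoux and Peng \cite{PP90}: {\it if $h$ is Lipschitz in $(y,z)$, uniformly in $(t,\omega)$, and if $\eta$ and $h(\cdot,0,0)$ are bounded, then BSDE $(\eta,h)$ has a solution in ${\cal S}^2\times{\cal M}^2$.}

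Section 2 constructs the supersolution for the generator $\alpha_t+\beta y+\gamma|z|$. Section 3 checks that $\Psi_\lambda$-integrability is enough for this construction. Section 4 proves the theorem for a general generator.

\section{Typical Case}

For the generator $\alpha_t+\beta y+\gamma|z|$ we need only a nonnegative supersolution.

\begin{definition}
A barrier for $\xi$ is an It\^o process $\bar Y\ge0$, with $d\bar Y_t=-k_t\,dt+\bar Z_t\,dW_t$, such that
\begin{equation}\label{barrier}
\bar Y_T=|\xi|\quad\mbox{and}\quad k_t\ge\alpha_t+\beta\bar Y_t+\gamma|\bar Z_t|.
\end{equation}
\end{definition}

Put
$$\mu=\gamma\sqrt T,\qquad F(x)=c\int_0^xe^{r^2/2}\,dr,\quad x\in\mathbb R,$$
where $c>0$ is chosen so that $F(\mu)=1$. Then $F$ is a smooth bijection of $\mathbb R$ with $F(0)=0$, $F'>0$ and $F''(x)=xF'(x)$.

\begin{theorem}\label{explicit}
Assume that $\zeta=F(F^{-1}(|\xi|)+\mu)$ is integrable, and set
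$$M_t=\mathbb E[\zeta|{\cal F}_t],\qquad S_t=F\big(F^{-1}(M_t)-\gamma\sqrt t\,\big).$$
Then $0\le S\le M$, and
\begin{equation}\label{Ybar}
\bar Y_t=e^{\beta(T-t)}S_t+\int_t^Te^{\beta(s-t)}\alpha_s\,ds
\end{equation}
is a barrier for $\xi$.
\end{theorem}

\begin{proof}
Let $R=F^{-1}(M)$ and $X_t=R_t-\gamma\sqrt t$, so that $S=F(X)$. Since $M\ge F(\mu)$, we have $0\le X\le R$, hence $0\le S\le M$. Also $S_T=|\xi|$.

By martingale representation, $R$ is an It\^o process. Call its diffusion coefficient $\rho$. As $F(R)$ has no drift and $F''(x)=xF'(x)$,
$$dR_t=\rho_t\,dW_t-\tfrac12R_t|\rho_t|^2dt.$$
The function $1/\sqrt t$ is integrable, so $X$ is an It\^o process too, and
\begin{align*}
dS_t&=F'(X_t)\Big(dX_t+\tfrac12X_t|\rho_t|^2dt\Big)\\
&=F'(X_t)\Big(\rho_t\,dW_t-\frac\gamma2\Big(\sqrt t\,|\rho_t|^2+\frac1{\sqrt t}\Big)dt\Big).
\end{align*}
Now $\frac12(\sqrt t\,|\rho_t|^2+1/\sqrt t)\ge|\rho_t|$. Since $d\bar Y_t=-(\alpha_t+\beta\bar Y_t)\,dt+e^{\beta(T-t)}dS_t$, this gives (\ref{barrier}) with $\bar Z_t=e^{\beta(T-t)}F'(X_t)\rho_t$.
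\end{proof}

\begin{remark}\label{test}
Fan and Hu \cite{FH19} construct a solution of the inequality $\varphi_t\ge\gamma^2\varphi_y^2/(2\varphi_{yy})$. The function $\varphi(t,y)=F(F^{-1}(y)+\gamma\sqrt t\,)$ satisfies it with equality for $t>0$, and $S$ is determined by $\varphi(t,S_t)=M_t$. This fact is not used below.
\end{remark}

\section{Sufficient Condition}

The next inequality shows that $\zeta$ is integrable as soon as $\Psi_\lambda(|\xi|)$ is.

\begin{proposition}\label{size}
If $0<\lambda\le1/(\gamma^2T)$ and $y\ge0$, then
$$F(F^{-1}(y)+\mu)\le1+e^{\frac3{2\lambda}}\Psi_\lambda(y).$$
\end{proposition}

\begin{proof}
Let $x=F^{-1}(y)\ge0$. We use the identity $F'(r+a)=e^{ar+a^2/2}F'(r)$ twice. First,
$$F(x+\mu)=1+\int_0^xF'(r+\mu)\,dr\le1+e^{\mu x+\mu^2/2}\,y.$$
Second, if $a=x-\mu\ge0$, then
$$y\ge\int_0^\mu F'(r+a)\,dr\ge e^{a^2/2}F(\mu)=e^{a^2/2}.$$
So $x\le\mu+\sqrt{2\log(1+y)}$ in all cases. Insert this in the first inequality and use $\mu^2\le1/\lambda$.
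\end{proof}

\section{General Case}

A barrier need not be square integrable. The usual proof of the comparison theorem (cf.\ \cite{EPQ97}) allows for this, and we recall it in the form that we need.

\begin{proposition}\label{comparison}
Let $h$ be a generator that is $L$-Lipschitz in each of its last two variables. Let $dU=-b\,dt+V\,dW$ and $dU'=-b'dt+V'dW$ be It\^o processes with
$$b_t\le h(t,U_t,V_t),\qquad b'_t\ge h(t,U'_t,V'_t),\qquad U_T\le U'_T.$$
If $D=(U-U')^+$ belongs to ${\cal S}^2$, then $U\le U'$.
\end{proposition}

\begin{proof}
Let $\kappa=2L+L^2$. By It\^o's formula for $(x^+)^2$, the drift of $e^{\kappa t}D_t^2$ is
$$e^{\kappa t}\big(\kappa D^2-2D(b-b')+{\bf 1}_{\{D>0\}}|V-V'|^2\big)\ge e^{\kappa t}{\bf 1}_{\{D>0\}}\big(LD-|V-V'|\big)^2\ge0.$$
Since $D\in{\cal S}^2$, the process $e^{\kappa t}D_t^2$ is a submartingale. It is nonnegative and vanishes at $T$, so it is zero.
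\end{proof}

\begin{theorem}\label{main}
Assume that $f$ is continuous in $(y,z)$ and satisfies (\ref{growth}), and that $\mathbb E[\Psi_\lambda(|\xi|)]<\infty$ for some $0<\lambda\le1/(\gamma^2T)$. Then BSDE $(\xi,f)$ has a solution $(Y,Z)$ with
\begin{equation}\label{bound}
|Y_t|\le e^{\beta(T-t)}\Big(1+e^{\frac3{2\lambda}}\,\mathbb E[\Psi_\lambda(|\xi|)|{\cal F}_t]\Big)+\int_t^Te^{\beta(s-t)}\alpha_s\,ds.
\end{equation}
In particular, (\ref{HTbound}) holds when $\lambda<1/(\gamma^2T)$.
\end{theorem}

\begin{proof}
By Proposition \ref{size} and Theorem \ref{explicit}, there is a barrier $\bar Y$ that does not exceed the right side of (\ref{bound}). We construct a solution with $|Y|\le\bar Y$.

\medskip\noindent{\it Step 1: the shift.} Define
$$g(t,u,v)=f(t,u-\bar Y_t,v-\bar Z_t)+k_t.$$
It suffices to find a solution $(U,V)$ of BSDE $(\xi+|\xi|,g)$ with $0\le U\le2\bar Y$, for then $(Y,Z)=(U-\bar Y,V-\bar Z)$ is as required. By (\ref{growth}) and (\ref{barrier}),
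\begin{equation}\label{g}
|g(t,u,v)-k_t|\le k_t+\beta|u|+\gamma|v|,\qquad g(t,2\bar Y_t,2\bar Z_t)\le2k_t.
\end{equation}

\medskip\noindent{\it Step 2: an increasing sequence.} For integers $n\ge\beta\vee\gamma$, let
$$g_n(t,u,v)=n\wedge\inf_{(u',v')\in\mathbb Q^{1+d}}\big\{g(t,u',v')+n|u-u'|+n|v-v'|\big\}.$$
By (\ref{g}), the expression in braces is at least
$$-\beta|u|-\gamma|v|+\big(n-(\beta\vee\gamma)\big)\big(|u-u'|+|v-v'|\big).$$
Hence $g_n$ is finite and $n$-Lipschitz in each of $u$ and $v$, and
\begin{equation}\label{gn}
-\beta|u|-\gamma|v|\le g_n\le g_{n+1}\le g.
\end{equation}
The same lower bound shows that, for large $n$, only points close to $(u,v)$ matter in the infimum. As $g$ is continuous, $g_n\uparrow g$, and the convergence is locally uniform in $(u,v)$ by Dini's theorem.

Since $0\le g_n(t,0,0)\le n$, BSDE $((\xi+|\xi|)\wedge n,\,g_n)$ has a solution $(U^n,V^n)\in{\cal S}^2\times{\cal M}^2$. Apply Proposition \ref{comparison} with $h=g_n$ to the pairs $(0,U^n)$, $(U^n,U^{n+1})$ and $(U^n,2\bar Y)$. For the last pair, use the second inequality in (\ref{g}) and $(U^n-2\bar Y)^+\le|U^n|$. We obtain
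$$0\le U^n\le U^{n+1}\le2\bar Y.$$
Let $U=\lim_nU^n$. Then $0\le U\le2\bar Y$ and $U_T=\xi+|\xi|$. Put $b^n_t=g_n(t,U^n_t,V^n_t)$. By (\ref{g}), (\ref{gn}) and $\beta U^n\le2\beta\bar Y\le2k$,
\begin{equation}\label{bn}
|b^n|\le4k+\gamma|V^n|.
\end{equation}

\medskip\noindent{\it Step 3: the limit.} For an integer $j$ larger than the constant $\bar Y_0$, let
$$\tau=\tau_j=T\wedge\inf\Big\{t:\ \bar Y_t+\int_0^tk_s\,ds\ge j\Big\},\qquad\|H\|^2=\mathbb E\int_0^\tau|H_s|^2ds.$$
Then $U\le2j$ on $[0,\tau]$ and $\int_0^\tau k_s\,ds\le j$. It\^o's formula for $(U^n)^2$ and (\ref{bn}) give
$$\|V^n\|^2\le\mathbb E[(U^n_\tau)^2]+2\,\mathbb E\int_0^\tau U^n_s|b^n_s|\,ds\le20j^2+4j\gamma\sqrt T\,\|V^n\|,$$
so $C=\sup_n\|V^n\|$ is finite. Let $\delta^n=U-U^n$. For $m\ge n$ we have $0\le U^m-U^n\le\delta^n$, and the same computation for $(U^m-U^n)^2$ gives
$$\|V^m-V^n\|^2\le\mathbb E[(\delta^n_\tau)^2]+16\,\mathbb E\int_0^\tau\delta^n_sk_s\,ds+4\gamma C\|\delta^n\|.$$
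The right side tends to $0$ as $n\to\infty$, by dominated convergence.

Almost surely, $\tau_j=T$ for all large $j$. So there is one predictable process $V$, with $\int_0^T|V_s|^2ds<\infty$ a.s., such that $\|V^n-V\|\to0$ for every $j$. As $g_n\to g$ locally uniformly, $b^n\to g(\cdot,U,V)$ in $dt\otimes d\mathbb P$-measure. On the set $\{t\le\tau_j\}$ the sequence $b^n$ is uniformly integrable by (\ref{bn}), so it converges in $L^1$ there. Together with Doob's inequality, this shows that both integrals in
$$U^n_t=U^n_0-\int_0^tb^n_s\,ds+\int_0^tV^n_s\,dW_s$$
converge in probability, uniformly on $[0,\tau_j]$. Hence, almost surely,
$$U_t=U_0-\int_0^tg(s,U_s,V_s)\,ds+\int_0^tV_s\,dW_s$$
for all $t\le\tau_j$ and all $j$, that is, for all $t\le T$. Thus $U$ is continuous and $(U,V)$ solves BSDE $(\xi+|\xi|,g)$.
\end{proof}

\begin{remark}
Steps 1--3 work with any barrier, so the proof also gives existence when $\alpha$ is a predictable process, as in \cite{BHT18,FH19}. Assume that $\Psi_\lambda(|\xi|+\int_0^T\alpha_s\,ds)$ is integrable, with $\lambda$ as above. Put $A_t=\int_0^te^{-\beta(T-s)}\alpha_s\,ds$, and define $M$ and $S$ as in Theorem \ref{explicit} with $|\xi|+A_T$ in place of $|\xi|$. Then $M_t\ge F(F^{-1}(A_t)+\mu)$, so $S_t\ge A_t$. The same computation shows that $e^{\beta(T-t)}(S_t-A_t)$ is a barrier for $\xi$.
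\end{remark}

\end{document}
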